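# The modular decomposition theorem for matroids: a generalization, and the multiplicities that occur

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braden, Huh, Matherne, Proudfoot and Wang proved that every pure module over the graded Möbius algebra of a matroid is a sum of shifted parity modules. We extend this theorem to graded commutative algebras with a finite multiplicative basis, over any Noetherian local ring. For inclusions of matroids we then determine, up to shift, exactly which multiplicity polynomials occur in each positive characteristic. In particular they need not be unimodal, which answers a question of those authors. The multiplicities in the augmented Chow ring, by contrast, are always unimodal. Finally, we bound the primes at which the parity module is larger than intersection cohomology, and show that they can be exponentially large for rank 4 matroids representable over $\mathbb Q$.

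## 1. Introduction

Modules are finitely generated and $\mathbb Z$-graded, and homomorphisms preserve degree. For $f=\sum a_kt^k\in\mathbb N[t^{\pm1}]$ we write $f\cdot M=\bigoplus_k M[-k]^{\oplus a_k}$, where $[-k]$ raises degrees by $k$. We put $\mathbb F_0=\mathbb Q$.

### 1.1. Previous results

Let $\mathcal L$ be a geometric lattice, with intervals $\mathcal L^F=[\hat0,F]$ and $\mathcal L_F=[F,\hat1]$. Its graded Möbius algebra $H(\mathcal L)$ over a field $\Bbbk$ has a basis $\{y_F\}$ with $\deg y_F=\operatorname{rk}F$. The product $y_Fy_G$ is $y_{F\vee G}$ if the ranks add, and zero otherwise. Purity is recalled in §1.2.

The following results of Braden, Huh, Matherne, Proudfoot and Wang [B] are, to my knowledge, the best available.

* **Decomposition** [B, Theorems A, D, F]. The indecomposable pure $H(\mathcal L)$-modules are the shifts of the *parity modules* $E(\mathcal L^F)$. Multiplicities are ranks of costalk-to-stalk maps. Section 8 of [B] also treats discrete valuation rings. Over $\mathbb Q$, $E(\mathcal L)$ is the intersection cohomology module of [SH].

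* **Inclusions** [B, Theorems 1.15, 1.16, 1.20]. Pure modules restrict to pure modules along a rank-preserving inclusion $\varphi:\mathcal L\to\mathcal M$. The *local $h$-polynomial* ${}_p\ell_\varphi(t)$ is the graded multiplicity of the trivial $H(\mathcal L)$-module in $E(\mathcal M)$ over $\mathbb F_p$. It is palindromic. For $p=0$ it is unimodal, by the relative hard Lefschetz theorem of [AHL]. The authors ask whether it is unimodal for $p>0$.

* **Exceptional primes** [B, Theorem E]. Let ${}_pZ_{\mathcal L}$ be the Hilbert series of $E(\mathcal L)$ over $\mathbb F_p$. Call a prime $p$ *exceptional* if ${}_pZ_{\mathcal L}\ne{}_0Z_{\mathcal L}$. Only finitely many primes are exceptional, but no bound is given. Those detected by [B, Proposition 1.9] are smaller than the number of atoms.

Two characteristic zero results are also relevant. For the deletion of one non-coloop element, ${}_0\ell_\varphi$ is concentrated in the middle degree (Braden–Vysogorets [BV]). Cheng and Liu [CL] computed the Kazhdan–Lusztig polynomials of projective geometries with a small set deleted, and showed that these need not be unimodal.

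### 1.2. New results

Let $(\Bbbk,\mathfrak n)$ be a commutative Noetherian local ring. A *based algebra* is a commutative $\mathbb N$-graded $\Bbbk$-algebra $A$ with a finite homogeneous basis $P$ such that:

* $1$ is the only element of $P$ of degree zero;
* a product of two elements of $P$ is zero or a unit multiple of an element of $P$.

Graded Möbius algebras are examples. So is every nonzero Artinian quotient of a polynomial ring over a field by a homogeneous binomial ideal, with its basis of standard monomials [ES].

Order $P$ by divisibility: $r\le s$ if $s\in Ar$. The span $I_\Sigma$ of an upper set $\Sigma\subseteq P$ is an ideal. Put $\mathfrak m=I_{P\setminus\{1\}}$ and $\Sigma M=I_\Sigma M$, and let $\operatorname{ann}_\Sigma M$ be the submodule killed by $I_\Sigma$. The *stalk* and *costalk* at $s$ are
$$M_s=sM/\mathfrak m sM,\qquad M_{[s]}=\{x\in sM:\mathfrak mx=0\}.$$
Following [B], call $M$ *pure* if its stalks are free over $\Bbbk$ and, for all upper sets $\Sigma,\Gamma$,
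$$\operatorname{ann}_\Sigma M+\operatorname{ann}_\Gamma M=\operatorname{ann}_{\Sigma\cap\Gamma}M\quad(\textit{flabby}),\qquad \Sigma M\cap\Gamma M=(\Sigma\cap\Gamma)M\quad(\textit{coflabby}).$$
Let $\mu_s(M)$ be $t^{-\deg s}$ times the Hilbert series, over $\Bbbk/\mathfrak n$, of the image of $M_{[s]}$ in $M_s/\mathfrak nM_s$.

**Theorem 1.** Let $A$ be a based algebra. For each $s\in P$ there is, up to isomorphism, a unique indecomposable pure module $E_s$ with $sE_s\cong\Bbbk[-\deg s]$ and $uE_s=0$ for all $u\not\le s$. Every pure module satisfies
$$M\cong\bigoplus_{s\in P}\mu_s(M)\cdot E_s,$$
and the multiplicities in such a decomposition are unique.

For $A=H(\mathcal L)$ over a field, $E_{y_F}=E(\mathcal L^F)$, and we recover [B, Theorems A, D, F].

Next we make the multiplicities explicit for representable matroids. Let $V=\mathbb F_q^d$, with subspace lattice $\Pi(V)$. For a spanning set $X\subseteq\mathbb P(V)$, let $\mathcal L(X)$ be the lattice of subspaces spanned by subsets of $X$. For $F\in\mathcal L(X)$, call a subspace $U\supseteq F$ *$F$-free* if every point of $X$ in $U$ lies in $F$. Put
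$$c(m)=\prod_{i=1}^m(1-q^i),\qquad c(0)=1.$$

**Theorem 2.** Let $\Bbbk$ be a field in which $q\neq0$. Let $r_{F,k}$ be the rank over $\Bbbk$ of the matrix
$$\Big(c\big(\dim (U\cap U')/F\big)\Big)_{U,U'},$$
where $U,U'$ run over the $F$-free subspaces with $\dim V/U=k=\dim U'/F$. Then, as $H(\mathcal L(X))$-modules,
$$E(\Pi(V))=H(\Pi(V))\cong\bigoplus_{F\in\mathcal L(X)}\Big(\sum_k r_{F,k}t^k\Big)\cdot E(\mathcal L(X)^F).$$

Under the hypothesis of [CL, Theorem 1.1], all these matrices with $F\ne V$ are empty. Theorem 2 removes that hypothesis and allows positive characteristic. It is the tool for our central result.

**Theorem 3.** Let $p$ be a prime and $\Bbbk=\mathbb F_p$.

(a) If $p=2$ and $\operatorname{rk}\mathcal M>0$, then ${}_2\ell_\varphi(1)$ is even for every rank-preserving inclusion $\varphi:\mathcal L\to\mathcal M$.

(b) Let $d\ge4$, and let $f\in t^2\mathbb N[t]$ be nonzero with $f(t)=t^df(1/t)$. If $p=2$, assume that $f(1)$ is even. For every sufficiently large prime power $q\equiv1\pmod p$, there are $\mathbb F_q$-representable geometric lattices $\mathcal L\subset\mathcal M$ of rank $d$, related by deleting a single element, with
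$$E(\mathcal M)\cong E(\mathcal L)\oplus f\cdot\Bbbk .$$
In particular ${}_p\ell_\varphi=f$.

(c) If $q\equiv1\pmod p$ and $d\ge3$, deleting one point from the affine geometry $AG(d-1,q)$ gives ${}_p\ell_\varphi=t+t^{d-1}$.

Thus, **up to a power of $t$, the local $h$-polynomials in characteristic $p>0$ (with $\operatorname{rk}\mathcal M>0$) are exactly the palindromic polynomials in $\mathbb N[t]$, with even coefficient sum when $p=2$.** The unimodality question has a negative answer for every prime. For example, the 27-element matroid $AG(3,3)$ gives ${}_2\ell_\varphi=t+t^3$.

Unimodality does survive for the other main example of a pure module.

**Theorem 4.** Over every field, the graded multiplicity of each $E(\mathcal L^F)$ in the augmented Chow ring $\mathrm{CH}(\mathcal L)$ is unimodal.

Finally, we make [B, Theorem E] quantitative in both directions.

**Theorem 5.** (a) If $\mathcal L$ has rank $d\geq1$ and $n$ atoms, every exceptional prime is at most $N!$, where $N=(4n)^{d-1}$.

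(b) There are a constant $C$ and a set of primes of density one such that each $p$ in the set is exceptional for some rank 4 matroid that is representable over $\mathbb Q$ and has at most $C\log p$ elements.

Part (b) is a matroid analogue of Williamson's torsion explosion [W], here in fixed dimension. The separate question in [B] of whether ${}_pZ_{\mathcal L}$ is always unimodal is not settled in this paper.

## 2. Proof of Theorem 1

Lemmas 2.2 and 2.3 adapt the extension and tautness arguments of [B, §8]. The existence step is modelled on Ringel's construction of tilting modules [R]; see [KK] for related work on monomial algebras. Purity passes to direct sums and summands, and each $\mu_s$ is additive.

A *section* of $M$ over an upper set $\Sigma$ is an $A$-linear map $f:I_\Sigma\to M$, not necessarily preserving degree, with $f(u)\in uM$ for all $u\in\Sigma$. It is *inner* if there is $m\in M$ with $f(u)=um$ for all $u\in\Sigma$. Say that $M$ is *good at $r$* if every section over $P_{>r}$ is inner.

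**Lemma 2.1.** (a) If $M$ is good at every element of $\Sigma$, then every section over an upper set $\Gamma\subseteq\Sigma$ extends to $\Sigma$.

(b) The following are equivalent: $M$ is flabby; $M$ is good at every $r$; all sections are inner.

*Proof.* (a) Take $r$ maximal in $\Sigma\setminus\Gamma$. On $P_{>r}\subseteq\Gamma$ the section is induced by some $m$. Put $f(r)=rm$ and repeat.

(b) A section over $P$ is induced by $f(1)$, so the last two conditions are equivalent by (a).

Suppose all sections are inner, and let $m\in\operatorname{ann}_{\Sigma\cap\Gamma}M$. The section equal to $u\mapsto um$ on $\Sigma$ and to zero on $\Gamma$ is induced by some $m'$. Then $m=(m-m')+m'$ proves flabbiness.

Conversely, let $M$ be flabby, let $f$ be a section over $\Sigma\neq\emptyset$, and take $r$ minimal in $\Sigma$. By induction on $|\Sigma|$, some $m'$ induces $f$ on $\Sigma\setminus\{r\}$. Some $m''$ induces it on $P_{\ge r}$, since $f(r)\in rM$. Flabbiness gives $m'-m''=a'+a''$ with $a'\in\operatorname{ann}_{\Sigma\setminus\{r\}}M$ and $ra''=0$. Then $m'-a'=m''+a''$ induces $f$. ∎

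For homogeneous sections, the extensions and inducing elements can be chosen homogeneous, by taking graded components.

**Lemma 2.2.** Let $M,N$ be pure. A homomorphism $g:\Sigma M\to\Sigma N$ with $g(uM)\subseteq uN$ for all $u\in\Sigma$ extends to $M\to N$.

*Proof.* Take $r$ maximal outside $\Sigma$. Choose homogeneous $m_i$ such that the $rm_i$ give a basis of $M_r$. Coflabbiness gives $\Sigma M\cap rM=\mathfrak mrM$, so
$$\Sigma M+rM=\Sigma M\oplus\bigoplus_i\Bbbk\, rm_i .$$
The section $u\mapsto g(um_i)$ of $N$ over $\Sigma$ is induced by some $n_i$ of the same degree as $m_i$. Put $g(rm_i)=rn_i$. This extension is $A$-linear because $\mathfrak mr\subseteq I_\Sigma$, and it sends $rM$ into $rN$. Repeat. ∎

Call a pure module $E$ *$s$-minimal* if $sE\cong\Bbbk[-\deg s]$, $uE=0$ for $u\not\le s$, and $\mu_r(E)=0$ for $r\ne s$. Then $\mu_s(E)=1$.

**Lemma 2.3.** An $s$-minimal module $E$ is indecomposable. If $M$ is pure and $\mu_s(M)\ne0$, then a shift of $E$ is a summand of $M$.

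*Proof.* We claim that an endomorphism $g$ of $E$ that is the identity on $sE$ is an automorphism. A surjective endomorphism of a Noetherian module is bijective, so it suffices to prove $g(rE)=rE$ by descending induction on $r$. This holds for $r=s$.

Let $r\neq s$. By induction, $g$ is bijective on each $uE$ with $u>r$, and on their sum $\mathfrak mrE$. For $m\in E$, the map $u\mapsto g^{-1}(um)$ is therefore a section over $P_{>r}$. It is induced by some $n$. Since $\mu_r(E)=0$,
$$rm-g(rn)\in E_{[r]}\subseteq\mathfrak mrE+\mathfrak n\,rE.$$
Hence $rE=g(rE)+\mathfrak n\,rE$, and Nakayama's lemma proves the claim.

An idempotent endomorphism acts on $sE$ as $0$ or $1$. By the claim, it or its complement is the identity. So $E$ is indecomposable.

If $\mu_s(M)\ne0$, some homogeneous $x\in M_{[s]}$ maps to a member of a homogeneous basis of $M_s$. For a suitable shift $E'$ of $E$, this gives homomorphisms
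$$sE'\to sM\to M_s\to sE'$$
whose composite is the identity. Lemma 2.2, with $\Sigma=P_{\ge s}$, extends them to $E'\to M\to E'$. The composite is an automorphism by the claim. ∎

**Lemma 2.4.** An $s$-minimal module exists for every $s$.

*Proof.* Use induction on $s$. Start with $M=A/I_{\{u\,:\,u\not\le s\}}$. It is coflabby with free stalks. It is good at every element of the upper set $\Sigma=\{u:u\not<s\}$, since the relevant sections vanish.

We enlarge $M$ and $\Sigma$ until $\Sigma=P$. Take $r$ maximal outside $\Sigma$, and a homogeneous section $f$ over $P_{>r}$. Extend $f$ homogeneously to $\Sigma$ by Lemma 2.1. Adjoin a free generator $e$ of the appropriate degree and put
$$M'=(M\oplus Ae)/\{ae-f(a):a\in I_\Sigma\}.$$
Because $f(u)\in uM$, every upper set $\Gamma$ satisfies
$$\Gamma M'=\Gamma M\oplus\bigoplus_{u\in\Gamma\setminus\Sigma}\Bbbk\, ue$$
as $\Bbbk$-modules. Thus $M'$ is coflabby with free stalks, and $uM'=uM$ for $u\in\Sigma$. In particular, the sections over upper subsets of $\Sigma$ are unchanged. So $M'$ is still good on $\Sigma$, and $f$ has become inner.

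The sections over $P_{>r}$ form a finitely generated graded $\Bbbk$-module. After finitely many such steps the module is good at $r$, and we add $r$ to $\Sigma$.

We end with a pure module $M$ such that $sM\cong\Bbbk[-\deg s]$ and $uM=0$ for $u\not\le s$. While $\mu_r(M)\ne0$ for some $r<s$, split off a shifted $r$-minimal module by Lemma 2.3. This does not change $sM$, and it lowers $\dim M/\mathfrak nM$. The process ends with an $s$-minimal module. ∎

*Proof of Theorem 1.* Choose an $s$-minimal module $E_s$ for each $s$. Let $M\ne0$ be pure, and take $s$ maximal with $sM\ne0$. Then $M_{[s]}=sM=M_s$, so $\mu_s(M)\ne0$ and a shift of $E_s$ splits off. By induction on $\dim M/\mathfrak nM$, the module $M$ is a sum of shifts of the $E_s$. Since $\mu_r(E_s)=\delta_{rs}$, the multiplicities are the $\mu_s(M)$. Uniqueness of $E_s$ follows. ∎

From now on $\Bbbk$ is a field.

## 3. Proof of Theorem 2

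We first invert the matrix of complementary subspaces.

**Lemma 3.1.** For subspaces $U,W\subseteq V$ of dimension $d-k$,
$$\sum_{U':\,U'\oplus W=V}c(\dim U\cap U')=q^{k(d-k)}\delta_{U,W}.$$

*Proof.* If $U=W$, the sum counts the complements of $W$. Otherwise put $r=\dim U/(U\cap W)\ge1$.

The complements $U'$ are the kernels of the projections $\pi:V\to W$. Each $\pi$ induces a map
$$T:U/(U\cap W)\to W/(U\cap W),\qquad \ker T\cong U\cap U'.$$
The assignment $\pi\mapsto T$ is affine and surjective, so every linear map $T$ occurs equally often. We use the $q$-binomial theorem
$$\prod_{i=1}^m(1-q^iz)=\sum_j\binom mj_q(-z)^jq^{\binom{j+1}2}.$$
At $z=1$ it expresses $c(\dim\ker T)$ as the sum of $(-1)^{\dim K}q^{\binom{\dim K+1}2}$ over subspaces $K\subseteq\ker T$. A fixed $j$-dimensional $K$ is killed by a fraction $q^{-rj}$ of the maps $T$. Hence the average of $c(\dim\ker T)$ is
$$\sum_j\binom rj_q(-q^{-r})^jq^{\binom{j+1}2}=\prod_{i=1}^r(1-q^{i-r})=0.\qquad∎$$

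*Proof of Theorem 2.* Put $B=H(\Pi(V))$. Since $q\ne0$ in $\Bbbk$, we have $B=E(\Pi(V))$ by [B, Theorem 1.11]. Hence $B$ is pure over $H(\mathcal L(X))$, and by Theorem 1 we must compute $\mu_{y_F}(B)$.

The module $y_FB$ has basis $\{y_U:U\supseteq F\}$. It is a shift of $H(\Pi(V/F))$, with the points of $X$ acting through their images in $V/F$. So we may assume $F=0$. We say "free" for "$0$-free".

The submodule $\mathfrak mB=\sum_{x\in X}y_xB$ is spanned by the $y_U$ with $U$ not free. So the stalk $B/\mathfrak mB$ has as a basis the $y_{U'}$ with $U'$ free.

Give $B$ the invariant pairing $\langle a,b\rangle=$ the coefficient of $y_V$ in $ab$. By Lemma 3.1 it is nondegenerate, with dual basis
$$y_U^\vee=q^{-k(d-k)}\sum_{\dim U'=k}c(\dim U\cap U')\,y_{U'}\qquad(\dim U=d-k).$$
The costalk is $(\mathfrak mB)^\perp$, which has as a basis the $y_U^\vee$ with $U$ free. In degree $k$, the costalk-to-stalk map is therefore a nonzero scalar times the matrix in the theorem. ∎

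## 4. Proof of Theorem 3

### 4.1. The parity obstruction

We show that $E=E(\mathcal L)$ has even dimension over $\mathbb F_2$ whenever $\operatorname{rk}\mathcal L>0$.

By [B, Remark 2.2], $E$ carries a nondegenerate symmetric $H(\mathcal L)$-invariant form. The function $x\mapsto\langle x,x\rangle$ is $\mathbb F_2$-linear, so it equals $\langle v,-\rangle$ for some $v$. It vanishes on $y_iE$ for every atom $i$, because $y_i^2=0$. Thus $v\in(\mathfrak mE)^\perp$, which is the costalk at $\hat0$.

This costalk lies in $\mathfrak mE$, since $\mu_{y_{\hat0}}(E)=0$. Hence $\langle v,v\rangle=0$.

Write $E$ as an orthogonal sum of a nondegenerate alternating space and lines $\mathbb F_2e_j$ with $\langle e_j,e_j\rangle=1$. Then $v=\sum e_j$, so the number of lines is even. Therefore $\dim E$ is even.

Now decompose $E(\mathcal M)$ over $H(\mathcal L)$. Its dimension is even, as is that of every summand $E(\mathcal L^F)$ with $F\ne\hat0$. So the number ${}_2\ell_\varphi(1)$ of trivial summands is even. This proves (a).

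### 4.2. Deleting a thin set from affine space

As in [CL], we delete points from a projective geometry. Here, however, we delete an entire hyperplane as well as a small set.

Let $q\equiv1\pmod p$ and $d\geq3$. Then $c(m)=0$ in $\mathbb F_p$ for all $m\ge1$. So an entry of a matrix in Theorem 2 is $1$ if $U/F$ and $U'/F$ are complementary, and $0$ otherwise.

Write $V=\mathbb F_q\oplus W$. An affine subspace $A\subseteq W$ has a direction $\vec A\subseteq W$ and a cone $\hat A=\operatorname{span}(\{1\}\times A)$. Every subspace of $V$ is a cone or lies in $W$.

Call $S\subseteq W$ *thin* if it is contained in a union of at most $q-2$ affine subspaces of dimension at most $(d-2)/2$. Put
$$X_S=\{[1:w]:w\in W\setminus S\}.$$
Let $\nu_k(S)$ be the number of distinct directions of $(k-1)$-dimensional affine subspaces contained in $S$, with $\nu_0=0$.

For even $d$, consider formal $\mathbb F_p$-combinations of the $(d/2-1)$-dimensional affine subspaces contained in $S$. Define a symmetric form by $Y(A,A')=1$ if $A\cap A'=\emptyset$ and $\vec A\cap\vec{A'}=0$, and $Y(A,A')=0$ otherwise. Let $K_S$ be the space of combinations whose coefficients sum to zero in each parallel class.

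**Lemma 4.1.** If $S$ is thin, then $X_S$ spans $V$ and
$$H(\Pi(V))\cong E(\mathcal L(X_S))\oplus\rho_S\cdot\mathbb F_p,$$
where
$$\rho_S=\sum_{k<d/2}\nu_k(S)\,(t^k+t^{d-k})+\big(2\nu_{d/2}(S)+\operatorname{rank}Y|_{K_S}\big)\,t^{d/2}.$$
The last term is omitted for odd $d$.

*Proof.* Let $A'\subsetneq A$ be affine subspaces with $a=\dim A>(d-2)/2$. Then
$$|A\setminus A'|\ge(q-1)q^{a-1}>|S|.\tag{1}$$
Taking $A=W$ shows that $X_S$ spans. Taking other $A$ shows that $S$ contains no affine subspace of dimension greater than $(d-2)/2$.

Apply Theorem 2. The flat $V$ contributes one copy of $E(\mathcal L(X_S))$.

A flat $F\ne0,V$ is a cone $\hat{A'}$. A nonzero matrix entry for $F$ would give an $F$-free subspace of dimension at least $(d+\dim F)/2$. That subspace would be a cone $\hat A$ with $A\supsetneq A'$, $\dim A\ge(d-1)/2$ and $A\setminus A'\subseteq S$. This contradicts (1). So $F$ contributes nothing.

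It remains to treat $F=0$. The free subspaces are the subspaces of $W$ and the cones $\hat A$ with $A\subseteq S$. Two subspaces of $W$ are never complementary in $V$. A subspace $U\subseteq W$ is complementary to $\hat A$ exactly when $U\oplus\vec A=W$.

For $1\le k\le d/2$, let $C_k$ be the block with rows $U\subseteq W$ and columns $\hat A$. Parallel affine subspaces give equal columns. Distinct directions give independent columns, by Lemma 3.1 applied to $W$. So $\operatorname{rank}C_k=\nu_k(S)$.

For $k<d/2$, every free subspace of dimension $d-k$ lies in $W$, so $r_{0,k}=\nu_k(S)$. Transposition gives $r_{0,d-k}=r_{0,k}$.

For $k=d/2$, the matrix is
$$\begin{pmatrix}0&C_k\\C_k^{\mathsf T}&Y\end{pmatrix},\qquad \ker C_k=K_S.$$
Change bases so that $C_k$ is an identity block padded by zeros, and use the two identity blocks to clear their rows and columns. The rank is then seen to be $2\operatorname{rank}C_k+\operatorname{rank}Y|_{K_S}$. ∎

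Now let $S$ be thin with $0\in S$, and put $S_0=S\setminus\{0\}$. Then $\mathcal L=\mathcal L(X_S)$ arises from $\mathcal M=\mathcal L(X_{S_0})$ by deleting one element. Compare the two decompositions of $H(\Pi(V))$ as $H(\mathcal L)$-modules. Uniqueness of multiplicities gives
$$E(\mathcal M)\cong E(\mathcal L)\oplus(\rho_S-\rho_{S_0})\cdot\mathbb F_p.\tag{2}$$
The set $S=\{0\}$ is thin because $q\geq3$. It has $\rho_S=t+t^{d-1}$ and $\rho_{S_0}=0$. This proves (c).

### 4.3. Realizing a given polynomial

Write $f=\sum a_kt^k$, with $a_{d/2}=0$ if $d$ is odd. We use two elementary facts.

* Given finitely many dimensions at most $(d-2)/2$, for large $q$ there are subspaces of $W$ of these dimensions that meet pairwise in $0$. Take spans of disjoint sets of vectors $(1,z,\dots,z^{d-2})$.
* An affine subspace contained in a union of fewer than $q$ affine subspaces lies in one of them, by counting.

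Choose linear subspaces $W_1,\dots,W_h$ of $W$, meeting pairwise in $0$, as follows. Take $a_k$ of dimension $k-1$ for each $2\le k<d/2$, and take $\lfloor a_{d/2}/2\rfloor$ of dimension $d/2-1$. All of them are nonzero.

**Case 1: $a_{d/2}$ is even.** This is automatic for $p=2$, since $f(1)\equiv a_{d/2}\pmod2$. Put $S=\bigcup W_i$, which is thin for large $q$.

The directions occurring in $S$ are the subspaces of the $W_i$. Each proper subspace of $W_i$ has a translate in $W_i\setminus\{0\}$. The only translate of $W_i$ in $S$ is $W_i$ itself. So removing $0$ loses exactly the directions $W_1,\dots,W_h$. Also $K_S=K_{S_0}=0$. Lemma 4.1 gives $\rho_S-\rho_{S_0}=f$.

**Case 2: $a_{d/2}$ and $p$ are odd.** Put $m=d/2-1\ge1$, so that $\dim W=2m+1$. Choose three further subspaces $D_1,D_2,D_3$ of dimension $m$, so that all the $W_i$ and $D_j$ meet pairwise in $0$.

Pick $0\ne v\in D_3$ and put $A_j=v+D_j$. All three contain $v$, and only $A_3$ contains $0$.

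Successively choose translates $A_j'$ of $D_j$ that are disjoint from $A_1,A_2,A_3$ and from one another. This is possible for $q>5$: each of the at most five conditions excludes an affine subspace of translation vectors of dimension at most $2m$. No $A_j'$ contains $0$. Put
$$S=\bigcup_i W_i\ \cup\ \bigcup_j(A_j\cup A_j'),$$
which is thin for large $q$.

Removing $0$ again loses exactly the directions $W_i$, because all the $A_j'$ remain. The space $K_S$ has basis $A_j-A_j'$ for $j=1,2,3$, and $K_{S_0}$ has the first two of these as a basis.

The form $Y$ vanishes on parallel pairs. For $i\ne j$,
$$Y(A_i-A_i',\,A_j-A_j')=0-1-1+1=-1.$$
The two Gram matrices thus have zero diagonal and all other entries $-1$. Their determinants are $-2$ and $-1$, so their ranks are $3$ and $2$. This supplies the missing $t^{d/2}$, and again $\rho_S-\rho_{S_0}=f$.

In both cases, (2) proves (b). ∎

## 5. Proof of Theorem 4

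Let $\operatorname{rk}\mathcal L=e+1\ge1$. The Chow ring $R$ is the quotient of $\Bbbk[x_F:F\ne\hat0]$ by the products $x_Fx_G$ with $F,G$ incomparable and the linear forms $\sum_{F\ge i}x_F$ for atoms $i$. Put $\beta=\sum_Fx_F$, and let $b_{\mathcal L}(t)$ be the Hilbert series of $\beta R$. We use the following facts, which hold over every field.

**(F1)** [AHK] The ring $R$ satisfies Poincaré duality with top degree $e$. The degree map sends $x_{F_1}\cdots x_{F_e}$ to $1$ for every chain $\hat0<F_1<\dots<F_e<\hat1$.

**(F2)** [FY] For a suitable monomial order, the standard monomials of $R$ are the products $x_{F_1}^{a_1}\cdots x_{F_m}^{a_m}x_{\hat1}^a$, where $\hat0=F_0<F_1<\dots<F_m<\hat1$ and
$$1\le a_i<\operatorname{rk}F_i-\operatorname{rk}F_{i-1},\qquad 0\le a\le e-\operatorname{rk}F_m.$$

**(F3)** [B, §4] The augmented Chow ring is a pure $H(\mathcal L)$-module whose Hilbert series is independent of $\Bbbk$. Its costalk-to-stalk map at $\hat0$ is $\beta:R[-1]\to R$, and
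$$\mathrm{CH}(\mathcal L)\cong E(\mathcal L)\oplus\bigoplus_{F<\hat1}b_{\mathcal L_F}\cdot E(\mathcal L^F).\tag{3}$$
Moreover, $\beta=0$ if and only if the number of atoms in every rank 2 flat equals $1$ in $\Bbbk$.

By (3), it suffices to show that every $b_{\mathcal L}$ is unimodal. Put $J=\operatorname{ann}(\beta)$ and $h_j=\dim(R/J)^j$, so that $b_{\mathcal L}=t\sum h_jt^j$. Multiplication by $\beta$ is self-adjoint, so (F1) gives $h_j=h_{e-1-j}$.

We now use an observation from [ANR]. For a fixed chain $F_1<\dots<F_m$, the monomials in (F2), if there are any, form a product of chains under divisibility, with degrees from $m$ to $e-m$. A product of chains has a symmetric chain decomposition. Hence, for $j\le e/2$, there is a bijection from the standard monomials of degree $e-j$ to those of degree $j$ that sends each monomial to one of its divisors.

The standard monomials of $R/J$, for the same order, form a subset of those of $R$ that is closed under taking divisors. Therefore
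$$h_j\ge h_{e-j}=h_{j-1}\qquad(1\le j\le e/2).$$
Together with the symmetry, this proves unimodality. ∎

## 6. Proof of Theorem 5

### 6.1. The upper bound

By (3) and induction, if $p$ is exceptional then some interval of $\mathcal L$ has different polynomials $b$ over $\mathbb F_p$ and over $\mathbb Q$. For that interval, $\dim(R/\beta R)^k$ differs between the two fields for some $k\le d-1$.

This space is the cokernel of a $0/1$ matrix that does not depend on the field. Its rows are the degree $k$ monomials supported on chains. Its columns are the products of a degree $k-1$ monomial with $\beta$ or with a defining linear form.

The interval has at most $n^{d-1}$ maximal chains. Each supports at most $\binom{2d-2}{d-1}\le4^{d-1}$ monomials of degree $k$. So there are at most $N$ rows. The rank drops modulo $p$, so $p$ divides a nonzero minor, whose absolute value is at most $N!$. This proves (a).

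### 6.2. Matroids from trees

Let $T$ be a tree with at least one edge and at most $n/2$ vertices, where $n\ge5$. Assign disjoint pairs $L_v\subset\{1,\dots,n\}$ to its vertices. Let $M(T,n)$ be the rank 4 matroid in which every line has two points, and every plane has three points except for the planes $G_e=L_v\cup L_w$, one for each edge $e=vw$.

This matroid exists and is representable over $\mathbb Q$. Root the tree and place the root pair generically in $\mathbb P^3(\mathbb Q)$. For a child $w$ of $v$, place the first point of $L_w$ generically. Place the second generically in the plane spanned by the first point and $L_v$. Finally, place the unused points generically.

**Lemma 6.1.** Let $p>3n$ be prime, and put $\lambda=(3n-8)/2\in\mathbb F_p$. Suppose that a nonzero $\mathbb F_p$-valued function $s$ on the vertices satisfies
$$\sum_{w\sim v}(s_v+s_w)=\lambda s_v\quad\text{for every }v.\tag{4}$$
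Then $p$ is exceptional for $M(T,n)$.

*Proof.* **Reduction.** Since $p>n$, (F1) and (F3) show that intervals of ranks $1,2,3$ have $b=0,\ t,\ t+t^2$ respectively, over both $\mathbb F_p$ and $\mathbb Q$. By (3), it suffices to show that the kernel of $\beta:R^1\to R^2$ has different dimensions over these two fields.

**Characteristic zero.** By (F3), the kernel of $\beta:R[-1]\to R$ is the sum of the costalks at $\hat0$ of the nontrivial summands in (3). Over $\mathbb Q$, for $F\neq\hat0$, this costalk of $E(\mathcal L^F)$ lies in degrees greater than $\operatorname{rk}F/2$ [SH, Proposition 6.3]. Each $b_{\mathcal L_F}$ is divisible by $t$. So in degree 2 only the atoms contribute, each exactly once. The kernel on $R^1$ therefore has dimension $n$.

**Equations for the kernel.** Put $\alpha=-x_{\hat1}$. By (F2), $R^1$ has a basis consisting of $\alpha$, the $x_L$ for lines $L$, and the $x_G$ for planes $G$. For every point $i$,
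$$\alpha=\sum_{i\in F\neq\hat1}x_F,\qquad\beta=\sum_{i\notin F}x_F .\tag{5}$$
Choosing $i$ suitably gives
$$\beta x_i=0,\qquad \alpha x_G=0,\qquad\deg(\beta\alpha x_L)=1,\qquad \deg(\beta x_Lx_G)=1\ \text{ for }L\subset G.$$
Multiply the first identity of (5) by $\beta x_L$ with $i\in L$, and by $\beta x_G$ with $i\in G$. This gives
$$\deg(\beta x_L^2)=1-\#\{G:G\supset L\},\qquad\deg(\beta x_G^2)=1-|G|.$$
By Poincaré duality, $u=\sum u_Lx_L+\sum u_Gx_G$ is killed by $\beta$ exactly when, for all $G$ and $L$,
$$\sum_{L'}u_{L'}=0,\qquad u_G=\frac1{|G|-1}\sum_{L'\subset G}u_{L'},\qquad u_L+\sum_{G'\supset L}(u_{G'}-u_L)=0.\tag{6}$$

**A solution modulo $p$.** For $e=vw$ put $z_e=(s_v+s_w)/\lambda$. Then $s_v=\sum_{e\ni v}z_e$ by (4). Set $u_{L_v}=2s_v$. Set $u_L=-z_e$ on the four lines joining $L_v$ to $L_w$, and $u_L=0$ on all other lines. Then
$$\sum_{L\ni i}u_L=0\quad\text{for every point }i.\tag{7}$$
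So the first equation of (6) holds. Define the $u_G$ by the second.

Consider the third equation for $L=\{i,j\}$. If all planes through $L$ have three points, then by (7) its left side is
$$u_L+\tfrac12\sum_{k\notin L}(u_{ik}+u_{jk}-u_L)=-\tfrac{n-2}2\,u_L.\tag{8}$$
Each four-point plane $G_e=L\cup L'$ through $L$ adds to (8) the correction
$$\tfrac13(u_L+u_{L'})-\tfrac16\sigma,$$
where $\sigma$ is the sum of the coefficients of the four lines joining $L$ to $L'$. There are three cases.

* If $L=L_v$, each edge $e\ni v$ contributes $\tfrac23(\lambda+1)z_e=(n-2)z_e$. The total is $(n-2)s_v$, which cancels (8).
* If $L$ joins $L_v$ to $L_w$ for an edge $e=vw$, the only correction is $-\tfrac13(\lambda+1)z_e=-\tfrac{n-2}2z_e$. This cancels (8).
* Otherwise $u_L=0$ and there is no correction.

Thus $\beta u=0$, and $u\ne0$.

**Independence.** The $n$ elements $x_i=\alpha-\sum_{L\ni i}x_L-\sum_{G\ni i}x_G$ also lie in the kernel. Suppose $au+\sum a_ix_i=0$. Then $\sum a_i=0$ and $au_{ij}=a_i+a_j$. Summing over $j\ne i$ and using (7) gives $(n-2)a_i=0$. So all $a_i$ vanish, and then $a=0$. The kernel over $\mathbb F_p$ has dimension at least $n+1$. ∎

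### 6.3. Finding a small tree

We use a theorem of Breuillard and Gamburd [BG]. There are $\varepsilon>0$ and a set of primes of density one such that, for $p$ in this set and every symmetric generating set of $SL_2(\mathbb F_p)$, each set $\Omega$ of fewer than half the vertices of the Cayley graph has at least $\varepsilon|\Omega|$ neighbours outside $\Omega$.

Let $g_0,g_1$ generate this group. Since $|g^{-1}\Omega\setminus\Omega|=|g\Omega\setminus\Omega|$, every such $\Omega$ satisfies
$$|\Omega\cup g_0\Omega\cup g_1\Omega|\ge(1+\varepsilon/4)|\Omega|.$$
So words in $g_0,g_1$ without inverses, of length $O(\log p)$, cover more than half of the group. Every element is a product of two such words. Hence every element is a word without inverses of length at most $C_0\log p$, for an absolute constant $C_0$.

Take $p$ large in this set, and put $n=4\lceil C_0\log p\rceil$, so that $n\geq5$ and $p>3n$. Then $\lambda=(3n-8)/2$ is neither $0$ nor $1$ in $\mathbb F_p$. Put
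$$\theta=\frac{\lambda}{\lambda-1},\qquad g_\eta=\begin{pmatrix}\lambda-2-\eta\theta&-1\\1&0\end{pmatrix}\quad(\eta=0,1).$$
These matrices generate $SL_2(\mathbb F_p)$, because
$$g_1g_0^{-1}=\begin{pmatrix}1&-\theta\\0&1\end{pmatrix},\qquad g_0^{-1}g_1=\begin{pmatrix}1&0\\\theta&1\end{pmatrix}.$$
Therefore $g_{\eta_m}\cdots g_{\eta_1}=-I$ for some word with $2\le m\le C_0\log p$.

Let $T$ be the path on $1,\dots,m$ with $\eta_j$ extra leaves attached at $j$. It has at most $2m\le n/2$ vertices. Put $s_0=-1$, $s_1=1$, and
$$s_{j+1}=(\lambda-2-\eta_j\theta)s_j-s_{j-1}\qquad(1\le j\le m).$$
Then $s_0+s_1=0$. The choice of word gives $(s_{m+1},s_m)=(-1,1)$, so $s_m+s_{m+1}=0$.

Give a leaf attached at $j$ the value $s_j/(\lambda-1)$. Then (4) holds at that leaf. At the vertex $j$, including the two ends of the path, (4) reads
$$(s_j+s_{j-1})+(s_j+s_{j+1})+\eta_j\theta s_j=\lambda s_j,$$
which is the recursion. By Lemma 6.1, $p$ is exceptional for $M(T,n)$, and $n=O(\log p)$. This proves (b). ∎
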